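\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\C_p}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bt}{\mathbf t}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
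\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Nm}{\mathrm N}
\newcommand{\rH}{\mathrm H}
\newcommand{\Cl}{\mathrm{Cl}^+(\cO_F)}
\newcommand{\Dmd}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\smx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Geodesics and Stark-Heegner points]{Crossings of geodesics, Eisenstein series and Stark-Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsieh and Yamana attached a two-variable $p$-adic $L$-series to an elliptic curve $E$ and a family of Hilbert-Eisenstein series over a real quadratic field. They expressed its derivative in the weight through a Stark-Heegner point and the cyclotomic $p$-adic $L$-function of $E$. We give a short proof of their theorem by counting crossings of geodesics, with no automorphic representations and no Hida families of modular symbols. The computation also corrects their formula: by a factor $2$ and, for non-quadratic characters, in one of its two terms.
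\end{abstract}

\maketitle

\section{Introduction}

Darmon, Pozzi and Vonk \cite{DPV} found that the $p$-adic logarithms of Stark-Heegner points occur in the derivative of a family of Hilbert-Eisenstein series restricted to the diagonal. Their formula concerns elliptic curves $E$ of prime conductor and carries the factor $L(E,1)$. Hsieh and Yamana \cite{HY} allowed a tame level and added a cyclotomic variable, so that $L(E,1)$ is replaced by the $p$-adic $L$-function of $E$. Their proof matches the interpolation formulae of several $p$-adic $L$-functions. Here we obtain the result directly from the Fourier coefficients.

Let $F\subset\R$ be a real quadratic field with discriminant $\Delta_F$, different $\fd$, conjugation $x\mapsto\ol x$ and norm $\Nm$. Let $\phi$ be an odd character of the narrow class group $\Cl$, so that $\phi((\lambda))=\sgn\Nm(\lambda)$ for $\lambda\in F^\times$. Let $p$ be an odd prime inert in $F$, fix an embedding $\ol\Q\hookrightarrow\Cp$, and write $\Dmd{\cdot}:\Zp^\times\to1+p\Zp$ for the projection. Let $E/\Q$ be an elliptic curve of conductor $pN$, where $p\nmid N$ and
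\begin{equation}\label{E:splt}
N\cO_F=\fN\ol\fN,\qquad(\fN,\ol\fN)=1.
\end{equation}
Let $f=\sum a_nq^n$ be the newform of $E$ and $\bff$ the Hida family through $f$. We regard $\bff$ as analytic on a small disc $\sU$ around $2$ in the closed unit disc $\sX$ of $\Cp$.

For $\fM\mid\fN$ and $(k,s)\in\sX^2$ put
\[
\bG_\fM(k,s)=\sum_{\substack{\beta\in\fM\fd^{-1}\\ \beta\gg0,\ p\nmid\beta}}\Dmd{\Nm\beta}^{\frac{k-s}2}\sum_{\fb\mid\beta\fd\fM^{-1}}\phi(\fb)^{-1}\Dmd{\Nm\fb}^{s-1-\frac k2}\,q^{\Tr\beta}.
\]
The diagonal restriction of the Eisenstein family of \cite[\S5.4]{HY}, with $a=j=2$ and $C=1$ there, is
\[
\bG_\phi=\sum_{\substack{\fe\mid\fN\\ \fe\text{ squarefree}}}\ \prod_{\fq\mid\fe}\Bigl(-\frac{\phi(\fq)}{\Nm\fq}\Dmd{\Nm\fq}^{\frac k2+1-s}\Bigr)\cdot\bG_{\fN\fe^{-1}}.
\]
Its ordinary projection $e\bG_\phi$ is a family of cusp forms of tame level $N$ (Lemma~\ref{L:ord}). The \emph{twisted triple product $p$-adic $L$-function} $\cL(k,s)$ is the coefficient of $\bff$ when $e\bG_\phi$ is written as a combination of primitive Hida families and old forms. Let $P_\phi\in E(F_p)\otimes\Q(\phi)$ be the $\phi$-twisted Stark-Heegner point (see \S\ref{SS:SH}).

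\begin{thma}
We have $\cL(2,s)=0$ and
\begin{multline*}
\frac{\partial\cL}{\partial k}(2,s+1)=\frac14\bigl(\log_EP_\phi+\phi(\fN)w_N\log_EP_{\phi^{-1}}\bigr)\\
\times L_p(E,s)\,\frac{m_E^22^{\alpha(E)}}{c_f}\,\Dmd{\Delta_F}^{\frac{s-1}2}.
\end{multline*}
Here $w_N$ is the Atkin-Lehner sign of $f$ at $N$ and $L_p(E,s)$ is the Mazur-Tate-Teitelbaum $p$-adic $L$-function. The Manin constant $m_E$, the congruence number $c_f$ and the index $2^{\alpha(E)}$ are as in \S\ref{SS:E}. If $\phi^2=1$, the expression in parentheses is $(1+\phi(\fN)^{-1}w_N)\log_EP_\phi$.
\end{thma}

\begin{Remark}
This is the main theorem of \cite{HY} (Theorem A, proved as Theorem 7.4), with the same hypotheses. It does not agree literally with the printed formula, whose first line reads $\frac12(1+\phi(\fN)^{-1}w_N)\log_EP_\phi$ for every $\phi$.
\begin{itemize}
\item For $\phi^2\ne1$ the printed formula is false in general; \S\ref{SS:ex} gives a counterexample. In \cite[(7.3)]{HY} a reflection is moved past the torus without conjugating the ideal class. Restoring the conjugation produces $P_{\phi^{-1}}$.
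\item With the periods used in \cite[\S7.2]{HY}, the constant is $\frac14$. It becomes $\frac12$ if the period defining $L_p(E,s)$ is doubled. Two places in \cite{HY} appear to account for the difference. The archimedean integral in Proposition 4.4 has an extra factor $4$, and the proof of Proposition 6.8 gives the torus volume $1$ instead of $2$.
\item We use the family for which \cite[Theorem 7.4]{HY} is stated. The one described in the introduction of \cite{HY} is normalized differently. For $N=1$, ours is $-\Dmd{\Delta_F}^{(s-k)/2}$ times that one.
\end{itemize}
\end{Remark}

Here is the idea of the proof. The terms of the $m$-th Fourier coefficient of $\bG_\fN$ correspond to pairs of lattice vectors $v,v'$ of determinant $m$ whose geodesic crosses the closed geodesic of a quadratic form $Q$. At the point $(k,s+1)$ such a pair has weight
\[
\Dmd{Q(v)}^{\frac{k-2}2}\Dmd{Q(v')/Q(v)}^{\frac{s-1}2}.
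\]
If $p^r\mid m$, then $v'\equiv bv\pmod{p^r}$ for a unit $b$, so the second factor is congruent to $\Dmd b^{s-1}$. This separates the two variables. The coefficients of $e\bG_\fN$ become integrals of $\Dmd Q^{(k-2)/2}$ against the Hecke translates of one measure-valued cohomology class $\kappa$, which depends on neither $k$ nor $F$. On $\bP^1(\Qp)$, the $f$-part of $\kappa$ is a multiple of Darmon's class, and the multiplier is visibly a limit of Riemann sums for $L_p(E,s)$. Differentiating in $k$ replaces the integrand by $\frac12\log Q$ and yields the Stark-Heegner point.

The correspondence between Fourier coefficients and crossings is due to Darmon, Pozzi and Vonk \cite[Theorem A]{DPV}; see \cite{Bra,DJ} for its interpretation by theta lifts. Measures on primitive vectors come from Greenberg and Stevens \cite{GS}, and Bertolini and Darmon \cite{BD} related them to Stark-Heegner points. The contraction by $\bU_p$ in Proposition~\ref{P:cyc} is the usual argument for control theorems, as in \cite{PS}. The use of a Hecke operator to remove the ambiguity in a lift follows \cite{Gre}. What we add is the separation of variables and the class $\kappa$. They replace the zeta integrals, the $\Lambda$-adic modular symbols, the auxiliary $p$-adic $L$-functions, and the theorems of Keaton-Pitale, Rohrlich and Saito-Tunnell used in \cite{HY}. We use no result of \cite{HY}, and we do not reprove its factorization of $\cL$ away from $k=2$.

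Section 2 fixes notation and recalls the definitions of $L_p(E,s)$ and $P_\phi$. Section 3 justifies the definition of $\cL$ and expresses it, to first order, as a Fourier coefficient. Section 4 constructs $\kappa$, and Section 5 proves Theorem A.

\section{Modular symbols and Stark-Heegner points}

\subsection{Hecke operators}\label{SS:Hecke}
Put $\Gamma=\Gamma_0(N)$ and let $\fH$ be the upper half plane. For $(n,N)=1$, let $\Sigma_n$ be the set of integral matrices of determinant $n$ with lower left entry divisible by $N$.

Let $Y$ be $\fH$ or $\bP^1(\Q)$ and let $V$ be a left module. A \emph{symbol} is a map $\xi:Y\times Y\to V$ with $\xi\{x,y\}+\xi\{y,z\}=\xi\{x,z\}$. Matrices act by $(g\xi)\{x,y\}=g\cdot\xi\{g^{-1}x,g^{-1}y\}$. A $\Gamma$-invariant symbol has a class $[\xi]\in\rH^1(\Gamma,V)$, represented by $\gamma\mapsto\xi\{x,\gamma x\}$ for any $x$. The Hecke operators
\[
T_n=\sum_{g\in\Sigma_n/\Gamma}g,\qquad S_d=\smx d00d
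\]
act compatibly on invariant symbols and on $\rH^1(\Gamma,V)$, whenever these matrices act on $V$. They commute, and $T_mT_n=\sum_{d\mid(m,n)}dS_dT_{mn/d^2}$.

Let $\bT$ be the abstract Hecke algebra over $\Q$ spanned by the $S_dT_n$ with $(dn,Np)=1$. It acts on families of modular forms of weight $k$, with $S_d=\Dmd d^{k-2}$. By strong multiplicity one we can fix $\bt\in\bT$ acting on $M_2(\Gamma_0(Np))$ as the projector onto $\C f$. Put $\omega_f=2\pi if(z)\,dz$. By Eichler-Shimura, $\bt$ projects $\rH^1(\Gamma_0(Np),\R)$ onto the span of $\re\omega_f$ and $\im\omega_f$. Since $f$ is new at $p$, we also have
\begin{equation}\label{E:kill}
\bt\,\rH^1(\Gamma,\Cp)=0.
\end{equation}

\subsection{The $p$-adic $L$-function of $E$}\label{SS:E}
Let $\Omega_E^+\in\R_{>0}$ and $\Omega_E^-\in i\R_{>0}$ be the periods of a N\'eron differential over generators of $\rH_1(E(\C),\Z)^\pm$. Let $2^{\alpha(E)}$ be the index of the sum of these two groups in $\rH_1(E(\C),\Z)$. The numbers $m_E$ and $c_f$ enter, here as in \cite{HY}, only through the relation
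\begin{equation}\label{E:C}
C_E:=\frac{\Omega_E^+\Omega_E^-}{4\pi^2i\,\|f\|^2}=\frac{m_E^22^{\alpha(E)}}{c_f},\qquad\|f\|^2=\int_{\Gamma_0(Np)\backslash\fH}|f|^2\,dx\,dy.
\end{equation}
This follows by comparing areas if $c_f$ is the degree of a parametrization $X_0(Np)\to E$ with Manin constant $m_E$. For the optimal curve that degree is the cohomological congruence number of $f$ (cf.\ \cite{Hida81}), and this is the meaning of $c_f$.

The symbols
\[
I^+\{x,y\}=\frac1{\Omega_E^+}\re\int_x^y\omega_f,\qquad I^-\{x,y\}=\frac i{\Omega_E^-}\im\int_x^y\omega_f
\]
on $\bP^1(\Q)$ are rational with bounded denominators, and $I^\pm\{-x,-y\}=\pm I^\pm\{x,y\}$. Put $B_r=\{b\in\Z:|b|<p^r/2,\ p\nmid b\}$. As $a_p=\pm1$, the definition of $L_p(E,s)$ in \cite{MTT} reads
\begin{equation}\label{E:MTT}
L_p(E,s)=\lim_{\substack{r\to\infty\\ r\text{ even}}}L_r(s),\qquad L_r(s)=\sum_{b\in B_r}\Dmd b^{s-1}I^+\{\infty,b/p^r\}.
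\end{equation}

\subsection{Darmon's integrals}
Let $\log$ be the branch of the logarithm that vanishes at the Tate period of $E$. Let $\log_E$ be its composite with the inverse of the Tate uniformization. Let $\widetilde\Gamma\subset\mathrm{SL}_2(\Z[1/p])$ be the group of matrices that are upper triangular modulo $N$. Its abelianization is finite \cite{Serre}.

The definition of Stark-Heegner points rests on two facts (\cite[\S\S1, 3]{Dar}, \cite[\S\S1.1--1.3]{BD}).
\begin{itemize}
\item There is a unique $\widetilde\Gamma$-invariant symbol $\mu_f$ on $\bP^1(\Q)$, with values in bounded measures of total mass zero on $\bP^1(\Qp)$, such that $\mu_f\{x,y\}(\Zp)=I^-\{x,y\}$.
\item There is a $\widetilde\Gamma$-invariant symbol $J$ on $\bP^1(\Q)$, with values in $\Cp$-valued functions of $\tau\in\Cp\smallsetminus\Qp$, such that
\begin{equation}\label{E:J}
J_\tau\{x,y\}-J_{\tau'}\{x,y\}=\int_{\bP^1(\Qp)}\log\frac{u-\tau}{u-\tau'}\,d\mu_f\{x,y\}(u).
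\end{equation}
\end{itemize}

\begin{lm}\label{L:eigen}
Put $w=\smx01N0$.
\begin{enumerate}
\item We have $\bt[\mu_f]=[\mu_f]$, $\bt[J]=[J]$ and $w[J]=-w_N[J]$.
\item For $g\in\Sigma_p$ we have $g_*\mu_f=a_p\mu_f$, where $g_*$ denotes the action by push-forward on $\bP^1(\Qp)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $T$ be $T_\ell$ for a prime $\ell\nmid Np$, or $w$. Let $\lambda$ be $a_\ell$ or $-w_N$ accordingly. The operator $T$ preserves $\widetilde\Gamma$-invariance, and it can be written with matrices that preserve $\Zp$. For $T_\ell$ take the upper triangular representatives. For $w$ take the product of $\smx{-1}001$ and an Atkin-Lehner matrix at $N$ for $\Gamma_0(Np)$; this product lies in $w\Gamma$. Hence $(T\mu_f)\{x,y\}(\Zp)=\lambda I^-\{x,y\}$, and $T\mu_f=\lambda\mu_f$ by uniqueness. By \eqref{E:J}, the symbol $TJ-\lambda J$ takes values in constant functions. Its cocycle is therefore a homomorphism $\widetilde\Gamma\to\Cp$, which must be zero. Since the $S_d$ act trivially, (1) follows.

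(2) We may take $g=\smx p001$. It normalizes $\widetilde\Gamma$, so $g_*\mu_f$ is invariant. Using invariance under translations,
\[
(g_*\mu_f)\{x,y\}(\Zp)=\sum_{a=0}^{p-1}I^-\Bigl\{\frac{x-a}p,\frac{y-a}p\Bigr\}=a_pI^-\{x,y\},
\]
and uniqueness applies again.
\end{proof}

\subsection{Stark-Heegner points}\label{SS:SH}
Put $\delta=\sqrt{\Delta_F}>0$ and let $\epsilon>1$ be the fundamental unit. Because $\phi$ is odd, $\Nm\epsilon=1$, and each ideal class is the union of two narrow classes.

For a fractional ideal $\fc$, the group $\fc/\fc\fN$ is cyclic of order $N$ by \eqref{E:splt}. We can thus choose a basis $\omega_1,\omega_2$ of $\fc$ with
\begin{equation}\label{E:basis}
\fc\fN=\Z\omega_1+\Z N\omega_2,\qquad\omega_1\ol\omega_2-\ol\omega_1\omega_2=\delta\,\Nm\fc.
\end{equation}
It is unique up to $\Gamma$. Put
\[
Q_\fc(x,y)=\Nm(x\omega_1+y\omega_2)/\Nm\fc,\qquad\tau_\fc=-\omega_2/\omega_1,
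\]
and let $\gamma_\fc\in\Gamma$ be the matrix of multiplication by $\epsilon^{-1}$. The form $Q_\fc$ has discriminant $\Delta_F$, so it is irreducible modulo $p$. The matrix $\gamma_\fc$ preserves $Q_\fc$, and its attracting and repelling fixed points are the roots $\tau_\fc$ and $\ol\tau_\fc$ of $Q_\fc(u,1)$.

The Stark-Heegner point $P_\fc\in E(F_p)\otimes\Q$ depends only on the narrow class of $\fc$. It is defined by $\log_EP_\fc=J_{\tau_\fc}\{x,\gamma_\fc x\}$ for any cusp $x$ \cite[\S1.4]{BD}. We put $P_\phi=\sum_\fc\phi(\fc)^{-1}P_\fc$. Here and below $\fc$ runs over representatives of $\Cl$.

\begin{lm}\label{L:conj}
We have $\sum_\fc\phi(\fc)^{-1}J_{\ol\tau_\fc}\{x,\gamma_\fc x\}=\phi(\fN)w_N\log_EP_{\phi^{-1}}$.
\end{lm}

\begin{proof}
The basis $N\ol\omega_2,\ol\omega_1$ of $\fc'=\ol{\fc\fN}$ satisfies \eqref{E:basis}. It gives $\tau_{\fc'}=w\ol\tau_\fc$ and $\gamma_{\fc'}=w\gamma_\fc^{-1}w^{-1}$. By Lemma~\ref{L:eigen},
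\[
\log_EP_{\fc'}=-w_NJ_{\ol\tau_\fc}\{x,\gamma_\fc^{-1}x\}=w_NJ_{\ol\tau_\fc}\{x,\gamma_\fc x\}.
\]
Finally, $\fc\mapsto\fc'$ permutes $\Cl$, and $\phi(\fc)^{-1}=\phi(\fN)\phi(\fc')$.
\end{proof}

\section{The twisted triple product $p$-adic $L$-function}

Write $c(n,\cdot)$ for the $n$-th Fourier coefficient and $e=\lim\bU_p^{n!}$. For $M\mid N$, let $\bS(M)$ be the module of ordinary families of cusp forms of tame level $M$ over the ring $A(\sU)$ of analytic functions on $\sU$. We use the following form of Hida's theorem (\cite[\S7.3]{Hida93}, \cite[\S1]{Wiles}): $\bS(M)$ is free of finite rank, and its fibre at an integer $k\in\sU$ with $k\ge2$ and $k\equiv2\pmod{2(p-1)}$ is $eS_k(\Gamma_0(Mp))$.

The first lemma is standard. It is what makes the definition of $\cL$ meaningful.

\begin{lm}\label{L:ord}
Let $\fM\mid\fN$ and $M=\Nm\fM$. Then $e\bG_\fM$ exists and, after shrinking $\sU$, lies in $\bS(M)\otimes_{A(\sU)}A(\sU\times\sX)$.
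\end{lm}

\begin{proof}
Take $(k,s)=(2h+4j,2h+2j)$, where $h-1$ and $j$ are positive multiples of $p-1$. These points are dense in $\Zp^2$. At such a point $\bG_\fM=\sum(\beta\ol\beta)^ja_\beta q^{\Tr\beta}$, where $\sum a_\beta q^\beta$ is the $p$-depletion of a classical Hilbert-Eisenstein series of parallel weight $h$ \cite[\S3]{Shi}. The latter is modular for a group containing $\Gamma_0(Mp^2)$. By \cite[\S2]{Cohen}, its Rankin-Cohen restriction
\[
H=\sum_\beta\sum_{\nu=0}^{2j}(-1)^\nu\binom{h+2j-1}{\nu}\binom{h+2j-1}{2j-\nu}\beta^\nu\ol\beta^{\,2j-\nu}a_\beta q^{\Tr\beta}
\]
lies in $S_k(\Gamma_0(Mp^2))$. If $p^r\mid\Tr\beta$, then $\ol\beta\equiv-\beta\pmod{p^r}$. Hence $\bU_p^rH\equiv\binom{k-2}{2j}\bU_p^r\bG_\fM(k,s)\pmod{p^r}$. So $e\bG_\fM(k,s)$ exists and belongs to $eS_k(\Gamma_0(Mp^2))=eS_k(\Gamma_0(Mp))$.

The coefficients of $\bG_\fM$ lie in a two-variable Iwasawa algebra. This ring is compact, so convergence at a dense set of points implies that $\bU_p^{n!}\bG_\fM$ converges coefficientwise. Choose a basis $\boldsymbol g_\nu$ of $\bS(M)$ and indices $n_\lambda$ such that $\det c(n_\lambda,\boldsymbol g_\nu)$ is non-zero at $k=2$, hence on $\sU$ after shrinking. There is a unique $A(\sU\times\sX)$-linear combination of the $\boldsymbol g_\nu$ with the same $n_\lambda$-th coefficients as $e\bG_\fM$. It agrees with $e\bG_\fM$ at the points above, hence everywhere.
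\end{proof}

\begin{lm}\label{L:first}
Fix $s\in\Zp$. Let $\lambda(k)$ be the eigenvalue of $\bt$ on $\bff$, so that $\lambda(2)=1$. Then
\[
c\bigl(1,\bt^2e\bG_\fN(k,s)\bigr)=\lambda(k)^2\cL(k,s)+O\bigl((k-2)^2\bigr).
\]
\end{lm}

\begin{proof}
Localize $\bS(N)$ at $k=2$, and let $\bS'$ be the saturated $\bT$-stable submodule spanned by the other primitive families and the old forms. The quotient by $\bS'$ is free of rank one, with $\bt$ acting by $\lambda$. On the fibre at $k=2$, the operator $\bt$ is a projector of rank one, and it is the identity on the fibre of this quotient. So $\bt\bS'\subset(k-2)\bS'$, and $\bS'$ is a complement to the line spanned by $\bff$.

By Lemma~\ref{L:ord}, $e\bG_\phi-e\bG_\fN$ is old. Thus $e\bG_\fN\in\cL\bff+\bS'$. Now apply $\bt^2$, which maps $\bS'$ into $(k-2)^2\bS'$.
\end{proof}

\section{The restriction as a count of crossings}

From now on we fix $s\in\Zp$.

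\subsection{Measures}
Let $X=\Zp^2\smallsetminus p\Zp^2$, and let $\bD$ be the module of $\Zp$-valued measures on $X$. An integral matrix acts on $\bD$ by pushing a measure forward to $\Zp^2$ and then restricting it to $X$. Write $[v]$ for the Dirac measure at $v\in X$, and put $[v]=0$ for $v\in p\Zp^2$. Then $g[v]=[gv]$. The operator $S_p$ is zero, so $T_{np^r}=T_nU^r$ with $U:=T_p$.

The module $\bD$ is compact and metrizable in the weak topology. The same holds for the cocycles and coboundaries of the finitely generated group $\Gamma$, hence for $\rH^1(\Gamma,\bD)$. The Hecke operators are continuous.

Since $\gamma_\fc$ preserves $Q_\fc$, for each $k\in\Zp$ we have a continuous functional on $\rH^1(\Gamma,\bD)$,
\begin{equation}\label{E:ell}
\ell_k(\xi)=-\frac12\Dmd{\Delta_F}^{\frac{s+1-k}2}\sum_\fc\phi(\fc)^{-1}\int_X\Dmd{Q_\fc}^{\frac{k-2}2}\,d\xi(\gamma_\fc).
\end{equation}
It satisfies $\ell_k(S_d\xi)=\Dmd d^{k-2}\ell_k(\xi)$ for $(d,Np)=1$.

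\subsection{The twisted winding symbol}
For $g\in\mathrm{GL}_2^+(\Q)$ and $z,z'\in\fH$ put
\[
i_g\{z,z'\}=\tfrac12\bigl(\sgn\re(g^{-1}z')-\sgn\re(g^{-1}z)\bigr).
\]
This is the signed number of times that a path from $z$ to $z'$ crosses the geodesic from $g0$ to $g\infty$. For fixed $z,z'$, it vanishes for all but finitely many integral $g=\smx abcd$ of given determinant. Indeed, if it is non-zero, then $|a-cz''|\,|b-dz''|=\det g\cdot\im z''$ for some $z''$ on the segment from $z$ to $z'$.

Put $g_b=\smx1b0{p^r}$ for $b\in B_r$, and let $e_1$ be the first standard basis vector. Define a $\Gamma$-invariant $\bD$-valued symbol on $\fH$ by
\[
W_r=\frac12\sum_{b\in B_r}\Dmd b^{s-1}\sum_{\gamma\in\Gamma}i_{\gamma g_b}\cdot[\gamma e_1].
\]

\begin{prop}\label{P:count}
For $k\in\Zp$, $r\ge1$ and $(n,N)=1$ we have
\[
c\bigl(np^r,\bG_\fN(k,s+1)\bigr)\equiv\ell_k(T_n[W_r])\pmod{p^r}.
\]
\end{prop}

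\begin{proof}
Put $m=np^r$. Writing $\beta\fd=\fa\fb$ and using $\phi(\fd)=-1$, we see that the left side is $-\Dmd{\Delta_F}^{(s+1-k)/2}$ times
\begin{equation}\label{E:sum}
\sum_{\substack{\beta\gg0,\ p\nmid\beta\\ \Tr\beta=m}}\ \sum_{\substack{\fa\fb=\beta\fd\\ \fN\mid\fa}}\phi(\fa)\Dmd{\Nm\fa}^{\frac{k-2}2}\Dmd{\Nm\fb/\Nm\fa}^{\frac{s-1}2}.
\end{equation}

On the other side, $T_nW_r$ is given by the same formula as $W_r$, with $\gamma$ running over $\Sigma_n$. Only the $\gamma$ with $\gamma e_1\in X$ contribute. Let $\Sigma_m^*$ be the set of $g\in\Sigma_m$ whose columns $v,v'$ both lie in $X$. For such $g$ we have $v'\equiv bv\pmod{p^r}$ for a unique $b\in B_r$, because $p^r\mid\det g$. Hence $(\gamma,b)\mapsto\gamma g_b$ is a bijection from the contributing pairs onto $\Sigma_m^*$. Moreover $Q_\fc(v')\equiv b^2Q_\fc(v)\pmod{p^r}$. Therefore the integral attached to $\fc$ in $\ell_k(T_n[W_r])$ is congruent modulo $p^r$ to
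\begin{equation}\label{E:cross}
\frac12\sum_{g\in\Sigma_m^*}i_g\{z,\gamma_\fc z\}\,\Dmd{Q_\fc(v)}^{\frac{k-2}2}\Dmd{Q_\fc(v')/Q_\fc(v)}^{\frac{s-1}2}.
\end{equation}

Let $\lambda\in\fc\fN$ and $\lambda'\in\fc$ be the elements with coordinates $v$ and $v'$ in the basis \eqref{E:basis}, and put
\[
\beta=\frac{\lambda\ol{\lambda'}}{\delta\,\Nm\fc},\qquad\fa=\lambda\fc^{-1},\qquad\fb=\ol{\lambda'\fc^{-1}}.
\]
Then $\fa\fb=\beta\fd$ is prime to $p$, and $\fN\mid\fa$. We also have $\Tr\beta=\det g=m$, $|Q_\fc(v)|=\Nm\fa$ and $|Q_\fc(v')|=\Nm\fb$. These data are constant on the orbits of $\gamma_\fc^{\Z}$, which acts freely on $\Sigma_m^*$ from the left. Over one orbit the crossing numbers telescope:
\[
\sum_{j\in\Z}i_{\gamma_\fc^{-j}g}\{z,\gamma_\fc z\}=\sum_{j\in\Z}i_g\{\gamma_\fc^jz,\gamma_\fc^{j+1}z\}=\tfrac12\bigl(\sgn g^{-1}\tau_\fc-\sgn g^{-1}\ol\tau_\fc\bigr).
\]
Now $g^{-1}\tau_\fc=-\lambda'/\lambda=\ol\beta\,\delta\,\Nm\fc/\Nm\lambda$, and by conjugation $g^{-1}\ol\tau_\fc=-\beta\,\delta\,\Nm\fc/\Nm\lambda$. As $\Tr\beta>0$, the sum over the orbit is $\sgn\Nm\lambda=\phi(\fa)\phi(\fc)$ if $\beta\gg0$, and is $0$ otherwise.

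Conversely, take a triple $(\beta,\fa,\fb)$ occurring in \eqref{E:sum}. The ideal $\fa\fc$ is principal for exactly two of the representatives $\fc$. For each of them, a generator $\lambda$ of $\fa\fc$ is unique up to $\pm\epsilon^{\Z}$ and determines $\lambda'\in\fc$. So the triple comes from exactly four orbits. Multiplying \eqref{E:cross} by $\phi(\fc)^{-1}$ and summing over $\fc$ thus gives twice \eqref{E:sum}, as required by \eqref{E:ell}.
\end{proof}

Let $r$ run through the even integers $j!/2$, $j\ge4$. By compactness we may pass to a subsequence along which $U^r[W_r]$ converges. Put
\[
\kappa=\lim U^r[W_r]\in\rH^1(\Gamma,\bD).
\]

\begin{cor}\label{C:kappa}
For $k\in\Zp$ and $T\in\bT$ we have $c\bigl(1,Te\bG_\fN(k,s+1)\bigr)=\ell_k(T\kappa)$.
\end{cor}

\begin{proof}
For $T=T_n$, apply Proposition~\ref{P:count} with $np^r$ in place of $n$ and pass to the limit, noting that $2r=j!$. The operator $S_d$ multiplies both sides by $\Dmd d^{k-2}$.
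\end{proof}

\section{The derivative and Stark-Heegner points}

\subsection{The cyclotomic factor}
Let $\ol\bD$ be the module of $\Zp$-valued measures on $\bP^1(\Qp)=X/\Zp^\times$. We give it the action for which the push-forward $\mu\mapsto\ol\mu$ from $\bD$ is equivariant. Thus a matrix of determinant $p$ first discards the residue disc that it sends into $p\Zp^2$.

\begin{prop}\label{P:cyc}
In $\rH^1(\Gamma,\ol\bD)\otimes\Q$ we have $\bt\ol\kappa=-C_EL_p(E,s)[\mu_f]$.
\end{prop}

\begin{proof}
Let $\ol\bD^j$ consist of the measures that give mass zero to every fibre of $\bP^1(\Qp)\to\bP^1(\Z/p^j)$. Shapiro's lemma gives a map
\[
\rho:\rH^1(\Gamma,\ol\bD)\to\rH^1(\Gamma,\ol\bD/\ol\bD^1)\simeq\rH^1(\Gamma_0(Np),\Zp),
\]
which takes the mass of the residue disc $\bP^1(\Qp)\smallsetminus\Zp$. It commutes with the Hecke operators prime to $Np$, since their upper triangular representatives preserve this disc. We have $\rho[\mu_f]=-[I^-]$ and
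\[
\rho[\ol W_r]=\sum_{b\in B_r}\Dmd b^{s-1}\eta_b,\qquad\eta_b=\Bigl[\frac12\sum_{\gamma\in\Gamma_0(Np)}i_{\gamma g_b}\Bigr].
\]

The class $\eta_b$ is Poincar\'e dual to the path from $x=b/p^r$ to $\infty$ on the open modular curve $Y_0(Np)$. In particular $\int\eta_b\wedge\omega=\int_x^\infty\omega$ for $\omega=\re\omega_f$ and $\omega=\im\omega_f$. The same holds for $\bt\eta_b$, because $\bt$ is self-adjoint and fixes these two forms. Moreover $\bt\eta_b$ lies in their span, and $\int\re\omega_f\wedge\im\omega_f=4\pi^2\|f\|^2$. It follows from \eqref{E:C} that
\[
\bt\eta_b=C_E\bigl(I^+\{\infty,x\}[I^-]-I^-\{\infty,x\}[I^+]\bigr).
\]
On summing over $b$ the second terms cancel, as $\Dmd{-b}=\Dmd b$. So $\rho$ kills
\[
\xi_r=d\bigl(\bt[\ol W_r]+C_EL_r(s)[\mu_f]\bigr)\in\rH^1(\Gamma,\ol\bD),
\]
where $d\ge1$ is an integer, independent of $r$, that clears all denominators. Thus $\xi_r$ is represented by a $\ol\bD^1$-valued cocycle.

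For $g\in\Sigma_p$ and $j\ge1$ we have $g\ol\bD^j\subset\ol\bD^{j+1}$. It suffices to check this for $\smx p001$, which restricts a measure to $\Zp$ and pushes it forward by $u\mapsto pu$. Hence $U^r\xi_r$ is represented by a $\ol\bD^{r+1}$-valued cocycle, and $U^r\xi_r\to0$.

By Lemma~\ref{L:eigen}(2), for $g\in\Sigma_p$ the symbol $g\mu_f$ is the restriction of $a_p\mu_f$ to the residue disc given by the image of $g$ modulo $p$. Each residue disc occurs once as $g$ runs over $\Sigma_p/\Gamma$, so $U\mu_f=a_p\mu_f$. For even $r$ we obtain
\[
U^r\xi_r=d\bigl(\bt U^r[\ol W_r]+C_EL_r(s)[\mu_f]\bigr).
\]
Now let $r\to\infty$ and use \eqref{E:MTT}.
\end{proof}

\subsection{Proof of Theorem A}
By Lemma~\ref{L:first} and Corollary~\ref{C:kappa},
\begin{equation}\label{E:final}
\lambda(k)^2\cL(k,s+1)=\ell_k(\bt^2\kappa)+O\bigl((k-2)^2\bigr).
\end{equation}
At $k=2$ the integrals in \eqref{E:ell} are total masses. The total mass of $\bt^2\kappa$ is a class in $\bt^2\rH^1(\Gamma,\Cp)$, which is zero by \eqref{E:kill}. Hence $\cL(2,s+1)=0$, and differentiating \eqref{E:final} gives
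\begin{equation}\label{E:der}
\frac{\partial\cL}{\partial k}(2,s+1)=-\frac14\Dmd{\Delta_F}^{\frac{s-1}2}\sum_\fc\phi(\fc)^{-1}\int_X\log Q_\fc\,d(\bt^2\kappa)(\gamma_\fc).
\end{equation}

Consider the binary quadratic forms over $\Zp$ that are irreducible modulo $p$. Let $\cA$ be the space of $\Cp$-valued functions on this set, with $\mathrm{GL}_2(\Zp)$ acting by $(g\Phi)(Q)=\Phi(Q\circ g)$. Define an equivariant map $\Log:\bD\to\cA$ and an $\cA$-valued symbol $\mathbf J$ by
\[
\Log(\mu)(Q)=\int_X\log Q\,d\mu,\qquad\mathbf J\{x,y\}(Q)=J_\tau\{x,y\}+J_{\ol\tau}\{x,y\},
\]
where $\tau,\ol\tau$ are the roots of $Q(u,1)$. The quotient of two forms is a function on $\bP^1(\Qp)$. So $\Log$ induces a map $\ol\bD\to\cA/\Cp$, and by \eqref{E:J} this map sends $\mu_f$ to $\mathbf J$ modulo constants.

By Proposition~\ref{P:cyc}, the class
\[
\Log(\bt\kappa)+C_EL_p(E,s)[\mathbf J]\in\rH^1(\Gamma,\cA)
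\]
therefore vanishes in $\rH^1(\Gamma,\cA/\Cp)$. It thus comes from $\rH^1(\Gamma,\Cp)$, and is killed by $\bt$. Since $\bt[\mathbf J]=[\mathbf J]$ by Lemma~\ref{L:eigen}, we get
\[
\Log(\bt^2\kappa)=-C_EL_p(E,s)[\mathbf J].
\]
Evaluate both sides at $\gamma_\fc$ and then at $Q_\fc$. This kills coboundaries because $Q_\fc\circ\gamma_\fc=Q_\fc$, and gives
\[
\int_X\log Q_\fc\,d(\bt^2\kappa)(\gamma_\fc)=-C_EL_p(E,s)\bigl(\log_EP_\fc+J_{\ol\tau_\fc}\{x,\gamma_\fc x\}\bigr).
\]
Substituting in \eqref{E:der} and using Lemma~\ref{L:conj} and \eqref{E:C}, we obtain the theorem for $s\in\Zp$. Both sides are analytic in $s$, so it holds for all $s\in\sX$.\qed

\subsection{An example with $\phi^2\neq1$}\label{SS:ex}
This subsection is not used above. It shows that $\partial\cL/\partial k$ cannot be given by the formula printed in \cite{HY}, even after changing the numerical constant.

Take $E=X_0(15)$, $p=3$, $N=5$ and $F=\Q(\sqrt{221})$. Here $L_p(E,1)\ne0$. The group $\Cl$ is cyclic of order $4$ and is generated by $\fN$. An odd character $\phi$ has order $4$, so $1+\phi(\fN)^{-1}w_N\ne0$.

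Change the embedding of $F$ in $\C_3$, keeping that of $\Q(\phi)$ fixed. This leaves $\cL$ unchanged and exchanges $\tau_\fc$ with $\ol\tau_\fc$ in $\C_3$. The printed formula would therefore force $\sum_\fc\phi(\fc)^{-1}d_\fc=0$, where
\[
d_\fc=\int_{\bP^1(\Q_3)}\log\frac{u-\tau_\fc}{u-\ol\tau_\fc}\,d\mu_f\{\infty,\gamma_\fc\infty\}(u)\in\delta\,\Q_3.
\]
We have $d_{\fc\fd}=-d_\fc$, since $\tau_{\fc\fd}=-\tau_\fc$ and $I^-$ is odd. As $\sqrt{-1}\notin\Q_3$, every $d_\fc$ would have to vanish.

For a suitable choice of $\fN$, one of the forms $Q_\fc$ is $5x^2+11xy-5y^2$, with $\gamma_\fc=\smx255{13}$. Rescale $I^-$ so that $I^-\{\infty,1/3\}=1$; it is then $\Z$-valued. The table lists, for the twelve discs modulo $9$, the mass under $\mu_f\{\infty,2/5\}$ and the value of $\frac1{3\delta}\log\frac{u-\tau_\fc}{u-\ol\tau_\fc}$ modulo $3$. The masses are found from continued fractions and the Manin relations at level $15$.
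\[
\begin{array}{c|rrrrrrrrr|rrr}
&\multicolumn{9}{c|}{u\bmod9}&\multicolumn{3}{c}{1/u\bmod9}\\
&0&1&2&3&4&5&6&7&8&0&3&6\\ \hline
\text{mass}&0&0&-2&-2&-1&0&2&2&2&1&0&-2\\
\text{value}&0&2&2&1&1&0&2&0&1&0&1&2
\end{array}
\]
Thus $d_\fc/3\delta\equiv-5\not\equiv0\pmod3$, a contradiction.

\begin{thebibliography}{DPV21}

\bibitem[BD09]{BD} M.~Bertolini and H.~Darmon, \emph{The rationality of Stark-Heegner points over genus fields of real quadratic fields}, Ann. of Math. (2) \textbf{170} (2009), 343--369.

\bibitem[Bra22]{Bra} R.~Branchereau, \emph{Diagonal restriction of Eisenstein series and Kudla-Millson theta lift}, arXiv:2211.11698.

\bibitem[Coh75]{Cohen} H.~Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem[DJ25]{DJ} H.~Damm-Johnsen, \emph{On a theorem of Rickards}, arXiv:2510.26655.

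\bibitem[Dar01]{Dar} H.~Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. (2) \textbf{154} (2001), 589--639.

\bibitem[DPV21]{DPV} H.~Darmon, A.~Pozzi and J.~Vonk, \emph{Diagonal restrictions of $p$-adic Eisenstein families}, Math. Ann. \textbf{379} (2021), 503--548.

\bibitem[Gre09]{Gre} M.~Greenberg, \emph{Stark-Heegner points and the cohomology of quaternionic Shimura varieties}, Duke Math. J. \textbf{147} (2009), 541--575.

\bibitem[GS93]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993), 407--447.

\bibitem[Hid81]{Hida81} H.~Hida, \emph{Congruences of cusp forms and special values of their zeta functions}, Invent. Math. \textbf{63} (1981), 225--261.

\bibitem[Hid93]{Hida93} H.~Hida, \emph{Elementary theory of $L$-functions and Eisenstein series}, London Math. Soc. Student Texts, vol.~26, Cambridge University Press, 1993.

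\bibitem[HY20]{HY} M.-L.~Hsieh and S.~Yamana, \emph{Restriction of Eisenstein series and Stark-Heegner points}, arXiv:2002.11858. Numbering refers to the arXiv version.

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[PS11]{PS} R.~Pollack and G.~Stevens, \emph{Overconvergent modular symbols and $p$-adic $L$-functions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 1--42.

\bibitem[Ser70]{Serre} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. (2) \textbf{92} (1970), 489--527.

\bibitem[Shi78]{Shi} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Wil88]{Wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

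\end{thebibliography}

\end{document}
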